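\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\DR}{DR}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Eloc}{\Ext^1_{\mathrm{loc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Zero product determined semidirect products]{Zero product determined semidirect products of semisimple Lie algebras and simple modules}
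\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bre\v sar, Guo, Liu, L\"u and Zhao proved that, for a simple $\slt$-module $V$, the Lie algebra $\slt\ltimes V$ is zero product determined (zpd) exactly when $\dim V$ is $2$ or an odd integer. We treat $\g\ltimes V$ for every complex semisimple Lie algebra $\g$ and every simple $\g$-module $V$, of finite or infinite dimension. If the image of $\g$ in $\mathfrak{gl}(V)$ is not $\slt$, we identify the obstruction to the zpd property with the space of those extensions of $V$ by the trivial module that split over all abelian subalgebras of dimension at most $2$. It follows that $\g\ltimes V$ is then zpd for all $V$ with nontrivial central character, and for all simple highest weight modules, Whittaker modules and weight modules with finite multiplicities. The condition on the central character is optimal: every primitive ideal with trivial central character, apart from the augmentation ideal, is the annihilator of simple modules whose obstruction spaces have arbitrarily large dimension.
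\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a complex Lie algebra and consider the bilinear forms $f$ on $L$ that satisfy
\begin{equation}\label{zero}
[a,b]=0\Longrightarrow f(a,b)=0,\quad\forall\ a,b\in L.
\end{equation}
Among them are the coboundaries, that is, the forms $\Phi([a,b])$ with $\Phi\in L^*$. If there are no others, $L$ is called \emph{zero product determined} (\emph{zpd}). We write $\Def(L)$ for the space of forms satisfying \eqref{zero} modulo coboundaries, so that $L$ is zpd if and only if $\Def(L)=0$.

The notion comes from \cite{BGS}. Semisimple Lie algebras are zpd by the work of Wang, Yu and Chen \cite{WYC}. The natural next case is that of a semidirect product $\g\ltimes V$, where $\g$ is semisimple and $V$ is a simple $\g$-module regarded as an abelian ideal. Bre\v sar, Guo, Liu, L\"u and Zhao settled it for $\g=\slt$ \cite[Theorem 6.4]{BGLLZ}: the Galilei algebra $\slt\ltimes V$ is zpd precisely when $V$ is finite dimensional, of dimension $2$ or of odd dimension. Their tool is the notion of a zero action determined module, later studied for associative algebras in \cite{HX}. Related finite dimensional problems concern local derivations of semisimple Lie algebras \cite{AK} and $2$-local derivations with values in modules \cite{CLX}. We are not aware of an earlier treatment of $\g\ltimes V$ for infinite dimensional simple modules in higher rank.

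Our purpose is to extend the theorem on Galilei algebras to all semisimple $\g$ and all simple $V$. Let $\g_V$ be the image of $\g$ in $\mathfrak{gl}(V)$. The case $\g_V\cong\slt$ reduces to \cite{BGLLZ}, and there no infinite dimensional module gives a zpd algebra. In every other case the answer is nearly the opposite. Assuming $\g_V\not\cong\slt$, we prove the following.
\begin{enumerate}
\item[(A)] $\g\ltimes V$ is zpd if and only if every extension $0\to\C\to E\to V\to0$ that splits over all abelian subalgebras of dimension at most $2$ splits over $\g$. The space $\Def(\g\ltimes V)$ is always finite dimensional.
\item[(B)] $\g\ltimes V$ is zpd whenever the central character of $V$ is nontrivial. Whatever the central character, it is zpd if $V$ is finite dimensional, a highest weight module, a Whittaker module, or a weight module with finite dimensional weight spaces.
\end{enumerate}
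In view of (B), one might expect that $\slt$ is the only source of exceptions. We show that this fails for every $\g\neq0$, and for every annihilator that (B) leaves open.
\begin{enumerate}
\item[(C)] Each primitive ideal of $U(\g)$ with trivial central character, other than the augmentation ideal, is the annihilator of a simple module $V$ such that $\g\ltimes V$ is not zpd. Moreover, $\dim\Def(\g\ltimes V)$ can be made arbitrarily large.
\end{enumerate}

Here is an outline. Section \ref{s2} translates the problem into one about linear maps $\g\to V^*$, and explains why zero action determined modules are of no help in infinite dimensions. Statements (A) and (B) are Theorems \ref{criterion} and \ref{positive}; their proofs, in Sections \ref{s3} and \ref{s4}, are algebraic. Statement (C) is Theorem \ref{negative}, proved in Section \ref{s5} by means of $\cD$-modules attached to ramified covers of the flag variety. Theorem \ref{primitive} records the resulting classification of primitive ideals.

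\section{General remarks on semidirect products}\label{s2}

We work over $\C$. Throughout, $\g$ is a finite dimensional semisimple Lie algebra with triangular decomposition $\n^-\oplus\h\oplus\n$ and enveloping algebra $U$. Modules may be infinite dimensional, and $\C$ is the trivial module. By Dixmier's lemma, the center of $U$ acts on a simple module by a character. This central character is \emph{trivial} if it equals that of $\C$. The bracket of $\g\ltimes V$ is
$$[x+u,y+v]=[x,y]+xv-yu,\quad x,y\in\g,\ u,v\in V,$$
and the full dual $V^*$ is a module by $\langle xm,v\rangle=-\langle m,xv\rangle$.

Let $M$ be a $\g$-module and $\phi:\g\to M$ a linear map. Put
$$d\phi(x,y)=x\phi(y)-y\phi(x)-\phi([x,y]).$$
As usual, $\phi$ is a \emph{derivation} if $d\phi=0$, and is \emph{inner} if there is $m\in M$ with $\phi(x)=xm$ for all $x$. We call $\phi$ \emph{locally inner} if for every commuting pair $x,y\in\g$ there is $m\in M$ with $\phi(x)=xm$ and $\phi(y)=ym$. A locally inner map satisfies $\phi(x)\in xM$ for all $x$, and also
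\begin{equation}\label{quasi}
[x,y]=0\Longrightarrow x\phi(y)=y\phi(x),\quad\forall\ x,y\in\g.
\end{equation}

\begin{lemma}\label{dual}
For any $\g$-module $V$, the space $\Def(\g\ltimes V)$ is isomorphic to the space of locally inner maps $\g\to V^*$ modulo inner maps.
\end{lemma}

\begin{proof}
A form satisfying \eqref{zero} is alternating and vanishes on $V\times V$. It can therefore be written as
$$f(x+u,y+v)=f_0(x,y)+\langle\phi(x),v\rangle-\langle\phi(y),u\rangle$$
with $\phi:\g\to V^*$ linear. Here $f_0$ is a coboundary on $\g$, because $\g$ is zpd \cite{WYC}.

A form of this shape satisfies \eqref{zero} if and only if, for all commuting $x,y$, the functional $(u,v)\mapsto\langle\phi(x),v\rangle-\langle\phi(y),u\rangle$ vanishes on the kernel of the map $(u,v)\mapsto xv-yu$. This says that the functional equals $-\langle m,xv-yu\rangle$ for some $m\in V^*$, that is, $\phi(x)=xm$ and $\phi(y)=ym$. Finally, $f$ is a coboundary if and only if $\phi$ is inner.
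\end{proof}

\begin{remark}\label{kernel}
Write $\g=\g_V\oplus\mathfrak k$, where $\mathfrak k$ is the kernel of the action on $V$. A locally inner map $\g\to V^*$ vanishes on $\mathfrak k$, so Lemma \ref{dual} gives $\Def(\g\ltimes V)\cong\Def(\g_V\ltimes V)$. In particular, if $V$ is simple and $\g_V\cong\slt$, then \cite[Theorem 6.4]{BGLLZ} decides whether $\g\ltimes V$ is zpd.
\end{remark}

A derivation $\phi:\g\to V^*$ defines an extension $0\to\C\to E_\phi\to V\to0$, where $E_\phi=V\oplus\C\one$ and
$$x(v+a\one)=xv+\langle\phi(x),v\rangle\one.$$
This is the standard identification of $\Ext^1_\g(V,\C)$ with derivations modulo inner maps. We say that an extension is \emph{locally split} if it splits over every abelian subalgebra of dimension at most $2$.

\begin{lemma}\label{split}
For a derivation $\phi:\g\to V^*$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\phi$ is locally inner;
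\item[(b)] $E_\phi$ is locally split;
\item[(c)] $\one\notin xE_\phi+yE_\phi$ for all commuting $x,y\in\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
A splitting over a subalgebra $\mathfrak a$ is the same as a functional $\ell$ on $E_\phi$ with $\ell(\one)=1$ and $\ell(\mathfrak aE_\phi)=0$. Such a functional exists if and only if $\one\notin\mathfrak aE_\phi$. With $m=\ell|_V$, the condition $\ell(\mathfrak aE_\phi)=0$ reads $\phi(x)=xm$ for all $x\in\mathfrak a$.
\end{proof}

Thus the locally split classes form a subspace $\Eloc(V,\C)$ of $\Ext^1_\g(V,\C)$, and for every module $V$ there is an embedding
\begin{equation}\label{embed}
\Eloc(V,\C)\hookrightarrow\Def(\g\ltimes V).
\end{equation}

In \cite{BGLLZ}, a module $V$ is called \emph{zero action determined} (\emph{zad}) if every bilinear form on $\g\times V$ that vanishes on the pairs $(x,v)$ with $xv=0$ has the form $\Phi(xv)$ with $\Phi$ linear. This property implies that $\g\ltimes V$ is zpd, and for $\g=\slt$ the converse holds \cite[Lemmas 2.9 and 2.12]{BGLLZ}. The next observation extends \cite[Lemma 6.1]{BGLLZ}. It shows that none of our infinite dimensional zpd algebras arises in this way.

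\begin{proposition}
An infinite dimensional simple $\g$-module $V$ is never zad.
\end{proposition}

\begin{proof}
The vectors on which a given $x\in\g$ acts locally finitely form a submodule. So if $x$ kills a nonzero vector, then $x$ is locally finite on $V$. The locally finite elements do not span $\g$, for otherwise the PBW theorem would give $\dim V<\infty$. Let $0\ne\xi\in\g^*$ vanish on them. For each $m\in V^*$ the form $\xi(x)\langle m,v\rangle$ vanishes whenever $xv=0$.

If $V$ were zad, the identity $x(yv)-y(xv)=[x,y]v$ would now yield
$$\xi(x)yv-\xi(y)xv=\xi([x,y])v,\quad\forall\ x,y\in\g,\ v\in V.$$
Taking $\xi(x)=1$, we see that the hyperplane $\ker\xi$ acts by scalars. Then $\g_V$ is abelian, hence zero, which is absurd.
\end{proof}

\section{Locally inner maps}\label{s3}

In this section we show that \eqref{embed} is bijective for simple modules with $\g_V\not\cong\slt$. The first lemma is where $\slt$ is excluded. It is known \cite{MZ}, and we include a short proof.

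\begin{lemma}\label{skew}
Let $\g$ be simple of rank at least $2$. If a bilinear map $b$ from $\g\times\g$ to a vector space satisfies
\begin{equation}\label{cyclic}
b(x,[y,z])+b(y,[z,x])+b(z,[x,y])=0,\quad\forall\ x,y,z\in\g,
\end{equation}
then $b$ is skew-symmetric.
\end{lemma}

\begin{proof}
We may assume that $b$ is scalar valued. Let $(\cdot,\cdot)$ be the Killing form. For a root $\alpha$, choose root vectors with $(e_\alpha,e_{-\alpha})=1$ and put $t_\alpha=[e_\alpha,e_{-\alpha}]$, so that $(h,t_\alpha)=\alpha(h)$ for $h\in\h$. Applying \eqref{cyclic} to $h,e_\alpha,e_{-\alpha}$ gives
\begin{equation}\label{root}
b(h,t_\alpha)=-\alpha(h)\big(b(e_\alpha,e_{-\alpha})+b(e_{-\alpha},e_\alpha)\big).
\end{equation}
Define $T:\h\to\h$ by $b(h,h')=(h,Th')$. By \eqref{root}, each $t_\alpha$ is an eigenvector of $T$. If $\alpha,\beta$ are adjacent simple roots, then $t_\alpha+t_\beta=t_{\alpha+\beta}$ is also an eigenvector, so the eigenvalues agree. Hence $T$ is a scalar.

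The same applies to any Cartan subalgebra. Therefore $b(x,x)=0$ for each semisimple $x$ on the irreducible quadric $(x,x)=0$. This quadric contains a regular semisimple element, namely $h_1+ih_2$, where $h_1,h_2$ are orthogonal vectors of equal length in the real span of the $t_\alpha$ and $h_1$ is regular. So its semisimple points are dense, and $b(x,x)=a(x,x)$ on $\g$ for some $a\in\C$. Polarizing and putting $h=t_\alpha$ in \eqref{root}, we get $a=-2a$. Thus $a=0$.
\end{proof}

For the adjoint module of a simple Lie algebra, the next lemma is the description of quasiderivations by Leger and Luks \cite{LL}. The last step of its proof can also be obtained from the theorem of Bre\v sar and Zhao on commuting maps \cite[Theorem 3.2]{BZ}.

\begin{lemma}\label{structure}
Let $\g\not\cong\slt$, and let $M$ be any $\g$-module in which no simple ideal of $\g$ has a nonzero invariant vector. Then every linear map $\phi:\g\to M$ satisfying \eqref{quasi} is the sum of a derivation and a module homomorphism.
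\end{lemma}

\begin{proof}
The bilinear map $d\phi$ vanishes on commuting pairs. Since $\g$ is zpd, and the zpd property applies to vector valued maps as well \cite[Lemma 2.1]{BGLLZ}, there is a linear map $\theta:\g\to M$ with
$$d\phi(x,y)=\theta([x,y]).$$
Being a coboundary, $d\phi$ satisfies $\sum x\,d\phi(y,z)=\sum d\phi([x,y],z)$, where the sums run over cyclic permutations of $x,y,z$. The right side is zero by the Jacobi identity. Hence $b(x,y)=x\theta(y)$ satisfies \eqref{cyclic}.

\emph{Case 1}: $\g$ is not simple. Let $\g_1,\g_2$ be distinct simple ideals. For $x\in\g_1$ and $y,z\in\g_2$, equation \eqref{cyclic} becomes $x\theta([y,z])=0$. So $\theta(\g_2)$ consists of $\g_1$-invariants and is zero. As $\g_2$ was arbitrary, $\theta=0$ and $\phi$ is a derivation.

\emph{Case 2}: $\g$ is simple. By Lemma \ref{skew}, $b$ is skew-symmetric. Therefore
$$R(x,y,z)=x\,b(y,z)-b(x,[y,z])=x\big(y\theta(z)-\theta([y,z])\big)$$
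is skew-symmetric in $y,z$. It is symmetric in $x,y$, because
$$R(x,y,z)-R(y,x,z)=b([x,y],z)-b(x,[y,z])-b(y,[z,x])=0$$
by skew-symmetry and \eqref{cyclic}. A trilinear map with these two symmetries is zero. Since $M$ has no nonzero invariants, $y\theta(z)=\theta([y,z])$, so $\theta$ is a homomorphism. Then $d\theta(x,y)=\theta([x,y])$, and $\phi-\theta$ is a derivation.
\end{proof}

\begin{theorem}\label{criterion}
Let $V$ be a simple $\g$-module with $\g_V\not\cong\slt$. Then
$$\Def(\g\ltimes V)\cong\Eloc(V,\C),$$
and this space is finite dimensional. In particular, $\g\ltimes V$ is zpd if and only if every locally split extension $0\to\C\to E\to V\to0$ splits.
\end{theorem}

\begin{proof}
By Lemmas \ref{dual} and \ref{split}, the isomorphism follows once we know that every locally inner map $\phi:\g\to V^*$ is a derivation. As $\phi$ factors through $\g_V$, we may assume for this purpose that $\g=\g_V\neq0$.

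For each simple ideal $\g_i$, the submodule $\g_iV$ is nonzero and hence equals $V$. So $V^*$ has no nonzero $\g_i$-invariants. By Lemma \ref{structure}, $\phi=\delta+\theta$ with $\delta$ a derivation and $\theta$ a homomorphism.

Suppose that $\theta\ne0$. Transposing it gives a nonzero homomorphism $V\to\g^*$, so $V$ is finite dimensional. Then $\delta$ is inner by Whitehead's lemma, and $\theta(x)\in xV^*$ for all $x$. We also have $x\theta(x)=\theta([x,x])=0$. If $x$ is semisimple, its kernel and image on $V^*$ meet trivially, so $\theta(x)=0$. Semisimple elements span $\g$, and we have a contradiction. Thus $\phi=\delta$.

Finally, $U$ is noetherian, so $V$ has a resolution by free $U$-modules of finite rank. Hence $\dim\Ext^1_\g(V,\C)<\infty$.
\end{proof}

\begin{remark}
The proof shows that every form on $\g\ltimes V$ satisfying \eqref{zero} is a $2$-cocycle. So in this situation $\Def(\g\ltimes V)$ is the Bogomolov multiplier of $\g\ltimes V$, defined by the formula that \cite{Rai} uses for finite dimensional Lie algebras.
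\end{remark}

\section{Central characters, Whittaker modules and weight modules}\label{s4}

We now give conditions under which $\Eloc(V,\C)$ vanishes.

\begin{lemma}\label{bijective}
If a nilpotent element $x\in\g$ acts bijectively on a module $V$, then $\Ext^1_\g(V,\C)=0$.
\end{lemma}

\begin{proof}
Let $\delta:\g\to V^*$ be a derivation. Since $x$ is bijective on $V^*$, we can subtract an inner map and assume that $\delta(x)=0$. Then $x\delta(y)=\delta([x,y])$ for all $y$. Hence $x^j\delta(y)=\delta((\operatorname{ad}x)^jy)=0$ for large $j$, and $\delta=0$.
\end{proof}

\begin{lemma}\label{highest}
If $V$ is a simple highest weight module, then $\Eloc(V,\C)=0$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the highest weight. By Weyl's theorem we may assume that $\lambda\neq0$. Let $E$ be a locally split extension. Since $\lambda\ne0$, a highest weight vector of $V$ lifts to a vector $w\in E$ of weight $\lambda$. For $x\in\n$ we have $xw\in\C\one$, while $\one\notin xE$ by Lemma \ref{split}. Thus $\n w=0$.

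The Casimir element acts on the highest weight module $Uw$ by $(\lambda,\lambda+2\rho)$, where $\rho$ is half the sum of the positive roots. If $\one\in Uw$, this scalar is zero. But then $0$ is a weight of $Uw$, so $\lambda$ is a nonempty sum of positive roots and $(\lambda,\lambda+2\rho)>0$. Therefore $\one\notin Uw$, and $E=Uw\oplus\C\one$.
\end{proof}

\begin{theorem}\label{positive}
Let $V$ be a simple $\g$-module with $\g_V\not\cong\slt$. Then $\g\ltimes V$ is zpd in each of the following cases:
\begin{enumerate}
\item[(a)] the central character of $V$ is nontrivial;
\item[(b)] the nilradical of some Borel subalgebra acts locally finitely on $V$, as it does on finite dimensional, highest weight and Whittaker modules;
\item[(c)] $V$ is a weight module with finite dimensional weight spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{criterion} it suffices to prove that $\Eloc(V,\C)=0$.

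(a) Some central element of $U$ acts as $1$ on $V$ and as $0$ on $\C$. In any extension, its eigenspace for the eigenvalue $1$ is a submodule complementary to $\C$.

(b) We may assume that the nilradical is $\n$. By Lie's theorem there are $0\ne v\in V$ and $\eta\in\n^*$ with $xv=\eta(x)v$ for $x\in\n$. Suppose that $\eta(x)\neq0$ for some $x$. As $\operatorname{ad}x$ is nilpotent, the generalized $\eta(x)$-eigenspace of $x$ is a submodule, hence is all of $V$. So $x$ is bijective and Lemma \ref{bijective} applies.

Now let $\eta=0$. The center of $U$ acts on $v$ by scalars, and it does so through its Harish-Chandra projection to $U(\h)$. Since $U(\h)$ is a finite module over the image of this projection, $U(\h)v$ is finite dimensional. It therefore contains a highest weight vector, and Lemma \ref{highest} applies.

(c) Each root vector $e_\alpha$ is either injective or locally nilpotent on $V$, because its generalized kernel is a submodule. If $e_\alpha$ and $e_{-\alpha}$ are both injective for some $\alpha$, then $\dim V_\mu=\dim V_{\mu+\alpha}$ for all $\mu$. In that case $e_\alpha$ is bijective, and we use Lemma \ref{bijective}.

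Otherwise, for each $\alpha$ at least one of $e_{\pm\alpha}$ is locally nilpotent. By the theorem of Fernando and Kac (see \cite{Fe}), the elements of $\g$ acting locally finitely on $V$ form a subalgebra. It contains $\h$ and one of $e_{\pm\alpha}$ for each $\alpha$, so it is parabolic. We are then in case (b).
\end{proof}

\section{Modules with trivial central character}\label{s5}

The goal of this section is to construct nonsplit, locally split extensions of simple modules with a prescribed annihilator. Let $G$ be the simply connected group with Lie algebra $\g$, and let $B,N^-$ be the connected subgroups corresponding to $\h\oplus\n$ and $\n^-$. Put $X=G/B$ and $n=\dim X$, and let $X_0=N^-B/B$ be the big cell. We write $\IC_Y$ for the intersection complex of an irreducible variety $Y$, normalized to be perverse. Local systems and perverse sheaves refer to the classical topology. We use the following standard results.

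\begin{enumerate}
\item[(F1)] Quasi-coherent $\cD_X$-modules have no higher cohomology, and $\Gamma(X,-)$ is an equivalence from their category to that of $\g$-modules with trivial central character. It sends $\cO_X$ to $\C$. See \cite{BB} and \cite[Chapter 11]{HTT}.
\item[(F2)] On a smooth variety, the de Rham functor $\DR$ is an equivalence between regular holonomic $\cD$-modules and perverse sheaves, and it commutes with direct images. The complex $R\mathcal Hom_{\cD^{an}}(\mathcal M^{an},\cO^{an})$ is, up to a fixed shift, the Verdier dual of $\DR\mathcal M$. See \cite[Chapters 4 and 7]{HTT}.
\item[(F3)] The simple highest weight modules with trivial central character are the modules $\Gamma(X,\mathcal W)$, where $\mathcal W$ is the $B$-equivariant regular holonomic module with $\DR\mathcal W=\IC_S$ for a Schubert variety $S$. The choice $S=X$ gives $\C$. See \cite[Chapter 12]{HTT}.
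\item[(F4)] Direct image under a finite morphism is exact on perverse sheaves and commutes with minimal extension. The minimal extension of an irreducible local system is simple. See \cite[\S4]{BBD}.
\item[(F5)] A nonzero holomorphic form on a smooth connected projective variety has nonzero de Rham class on each nonempty Zariski open subset. See \cite[\S3.2]{De}.
\end{enumerate}

Fix a Schubert variety $S\subset X$ of codimension $c\ge1$ and a smooth connected projective curve $C$ of genus $k\ge2$. To a closed subvariety $\Sigma\subset C\times X$ we attach the family of translates of $S$
$$Y=\{(\sigma,p)\in\Sigma\times X\mid\sigma=(t,gB),\ p\in gS\},$$
with the maps $\pi:Y\to X$, $(\sigma,p)\mapsto p$, and $\psi:Y\to C$, $(\sigma,p)\mapsto t$.

\begin{lemma}\label{cover}
Given a divisor $D$ on $X$, one can choose $\Sigma$ smooth and irreducible of dimension $c$, and meeting $C\times X_0$, so that:
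\begin{enumerate}
\item[(a)] $Y$ is irreducible, $\pi$ is finite, and $\pi$ and $\psi$ are surjective;
\item[(b)] $\psi$ is injective on a general fiber of $\pi$;
\item[(c)] for each line bundle $\cP$ of degree $0$ on $C$, the line bundle $\Omega^c_\Sigma\otimes(\cP\boxtimes\cO_X(-D))|_\Sigma$ has a nonzero section.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=n+1-c$. For $p\in X$ let
$$T_p=\{(t,gB)\in C\times X\mid p\in gS\}.$$
If $S$ corresponds to the Weyl group element $w$, then $T_p$ is the product of $C$ with a translate of the Schubert variety of $w^{-1}$. So $\dim T_p=r$. The fiber $\pi^{-1}(p)$ is $\Sigma\cap T_p$.

Take very ample line bundles $A_C$ and $A_X$ on $C$ and $X$. Choose $m\ge n$ so large that $\Omega^n_X\otimes A_X^{mr}(-D)$ is globally generated. Let $H$ be the space of sections of $A_C^m\boxtimes A_X^m$. Any $m+1$ distinct points impose independent conditions on $H$. We define $\Sigma$ as the zero locus of a general tuple $(s_1,\dots,s_r)\in H^r$. By Bertini's theorem it is smooth and irreducible of dimension $c$, and it meets the dense open set $C\times X_0$.

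(a) Fix $p$, and suppose that a tuple has infinitely many zeros on $T_p$. Then some $s_j$ vanishes on a positive dimensional irreducible component of $T_p\cap\{s_1=\dots=s_{j-1}=0\}$. For each such component, this imposes at least $m+1>n$ linear conditions on $s_j$. So these tuples form a set of codimension greater than $n$ in $H^r$. As $p$ varies in dimension $n$, a general tuple has finitely many zeros on every $T_p$. The projective morphism $\pi$ is therefore finite.

The map $Y\to\Sigma$ is Zariski locally trivial with fiber $S$. Thus $Y$ is irreducible of dimension $n$, and $\pi$ is surjective. Since $r\le n$, the intersection $\Sigma$ of $r$ ample divisors meets every $\{t\}\times X$. So $\psi$ is surjective.

(b) Consider the triples $(p,z_1,z_2)$ where $z_1,z_2$ are distinct points of $T_p$ with the same image in $C$. They form a variety of dimension at most $n+2r-1$. The requirement $z_1,z_2\in\Sigma$ amounts to $2r$ independent linear conditions on $H^r$. For a general tuple, the triples satisfying it thus form a set of dimension at most $n-1$, which cannot dominate $X$.

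(c) By adjunction, the bundle in question is the restriction to $\Sigma$ of
$$(\Omega^1_C\otimes A_C^{mr}\otimes\cP)\boxtimes(\Omega_X^n\otimes A_X^{mr}(-D)).$$
The first factor has degree at least $2k$, so both factors are globally generated.
\end{proof}

For such a $\Sigma$, choose a dense open set $X'\subset X$ such that $Y'=\pi^{-1}(X')\to X'$ is \'etale and $\psi$ is injective on each of its fibers.

\begin{lemma}\label{character}
There is a nontrivial rank one local system $\chi$ on $C$, with finite monodromy, such that $\pi_*\psi^*\chi$ is an irreducible local system on $X'$.
\end{lemma}

\begin{proof}
We use Mackey's criterion. If $\chi$ has finite monodromy, then so does $\pi_*\psi^*\chi|_{X'}$, which is therefore semisimple. Its space of endomorphisms is
$$H^0(Y'\times_{X'}Y',\ \psi_1^*\chi^{-1}\otimes\psi_2^*\chi),$$
where $\psi_1,\psi_2$ are the two maps to $C$. The diagonal contributes one dimension. So we need $\psi_1^*\chi\not\cong\psi_2^*\chi$ on each of the other connected components $Z$. On such a component the maps $\psi_1,\psi_2$ are dominant and distinct.

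We claim that they induce different maps $H_1(Z,\mathbb Z)\to H_1(C,\mathbb Z)$. Suppose not. Then for each holomorphic $1$-form $\eta$ on $C$, the form $\psi_1^*\eta-\psi_2^*\eta$ has zero class on $Z$. Applying (F5) to a smooth compactification of $Z$ to which both maps extend, we find that this form is zero. Hence $\psi_1-\psi_2$ is a nonzero constant in the Jacobian of $C$. Translation by this constant is an automorphism of $C$ that has no fixed points and acts trivially on cohomology. Its Lefschetz number is $2-2k\ne0$, a contradiction.

Consequently, the $\chi$ with $\psi_1^*\chi\cong\psi_2^*\chi$ on $Z$ form a proper closed subgroup of the torus $\operatorname{Hom}(H_1(C,\mathbb Z),\C^\times)$. Torsion points are Zariski dense in this torus, so some nontrivial torsion point avoids these finitely many subgroups.
\end{proof}

\begin{theorem}\label{negative}
Let $I\ne\g U$ be a primitive ideal of $U$ with trivial central character, and let $k\ge2$. There is a simple $\g$-module $V$ such that
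$$\Ann V=I\quad\text{and}\quad\dim\Eloc(V,\C)\ge2k-2.$$
In particular, $\g\ltimes V$ is not zpd.
\end{theorem}

\begin{proof}
By Duflo's theorem \cite{Du}, $I$ is the annihilator of a simple highest weight module $W$. Write $W=\Gamma(X,\mathcal W)$ with $\DR\mathcal W=\IC_S$, as in (F3). Since $W\neq\C$, the codimension $c$ of $S$ is positive.

Let $v\in W$ be a highest weight vector. The line bundle $G\times_B\C v$ on $X$ has the section $gB\mapsto[g,v]$, $g\in N^-$, over $X_0$. Choose an effective divisor $D$, supported on $X\setminus X_0$, that bounds the poles of this section. Take $\Sigma$, $Y$ and $\chi$ from Lemmas \ref{cover} and \ref{character}.

By (F4), the perverse sheaf
$$\mathcal F=\pi_*(\IC_Y\otimes\psi^*\chi)$$
is the minimal extension of an irreducible local system on $X'$, so it is simple. Let $\mathcal V$ be the regular holonomic $\cD_X$-module with $\DR\mathcal V=\mathcal F$. By (F1) and (F2), $V=\Gamma(X,\mathcal V)$ is a simple $\g$-module.

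Consider an extension of local systems on $C$,
\begin{equation}\label{curve}
0\to\C_C\to\mathcal G\to\chi\to0.
\end{equation}
These are classified by $H^1(C,\chi^{-1})$, which has dimension $2k-2$. Applying the exact functor $\pi_*(\IC_Y\otimes\psi^*(-))$, we obtain an extension of $\mathcal F$ by $\pi_*\IC_Y$. The trace map over $X'$ extends, by minimal extension, to a morphism $\pi_*\IC_Y\to\C_X[n]$. Pushing out along it gives
\begin{equation}\label{perverse}
0\to\C_X[n]\to\mathcal F'\to\mathcal F\to0.
\end{equation}
By (F2) and (F1), this corresponds to exact sequences
$$0\to\cO_X\to\mathcal E\to\mathcal V\to0\quad\text{and}\quad0\to\C\to E\to V\to0.$$
We have thus defined a linear map $\kappa:H^1(C,\chi^{-1})\to\Ext^1_\g(V,\C)$.
\smallskip

\noindent{\bf Claim 1.} The map $\kappa$ is injective.
\smallskip

If $E$ splits, then so does \eqref{perverse}, and so does its restriction to $X'$. Under the adjunction isomorphism
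$$\Ext^1_{X'}(\pi_*\psi^*\chi,\C)\cong\Ext^1_{Y'}(\psi^*\chi,\C),$$
the class of that restriction corresponds to the pullback of \eqref{curve} to $Y'$. Hence \eqref{curve} splits over the image of $\pi_1(Y')$ in $\pi_1(C)$. This image has finite index because $Y'\to C$ is dominant. Averaging shows that \eqref{curve} splits.
\smallskip

\noindent{\bf Claim 2.} Each $E$ constructed above splits over every Borel subalgebra.
\smallskip

Let $p\in X$, and let $\mathfrak b_p$ be the Borel subalgebra fixing $p$. Since $\pi$ is finite, $p$ has a classical neighborhood whose preimage is a disjoint union of open sets, each mapped by $\psi$ into a disc. The sequence \eqref{curve} splits over a disc, so \eqref{perverse} splits near $p$.

By the duality in (F2), the identity of $\cO_X^{an}$ then extends, near $p$, to a $\cD^{an}_X$-linear map $s:\mathcal E^{an}\to\cO_X^{an}$. For $e\in E$ put $\ell(e)=s(e)(p)$. Then $\ell(\one)=1$. An element $x\in\mathfrak b_p$ acts by a vector field vanishing at $p$, so
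$$\ell(xe)=(x\,s(e))(p)=0.$$
Thus $\ell$ is a splitting over $\mathfrak b_p$, and the claim is proved.
\smallskip

Every abelian subalgebra lies in a Borel subalgebra. Hence Claims 1 and 2 give $\dim\Eloc(V,\C)\ge2k-2$. It remains to compute the annihilator of $V$.
\smallskip

\noindent{\bf Claim 3.} $I\subseteq\Ann V$.
\smallskip

Let $\cP$ be the flat line bundle on $C$ whose sheaf of horizontal sections is $\chi$. It has degree $0$, and we denote its pullback to $\Sigma$ by the same letter. Let $\mathcal N$ be the regular holonomic module on $\Sigma\times X$ with $\DR\mathcal N=\IC_Y\otimes\psi^*\chi$. By (F2), its direct image under the projection to $X$ is $\mathcal V$, concentrated in degree $0$. That direct image is computed by the relative de Rham complex. Using (F1), we get
\begin{equation}\label{hyper}
V=\mathbb H^c(\Sigma\times X,\ \Omega^\bullet_\Sigma\otimes\mathcal N),
\end{equation}
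where the complex lies in degrees $0,\dots,c$ and $\g$ acts by vector fields along $X$.

Let $O\subset\Sigma$ be an affine open set on which the projection $\Sigma\to X$ lifts to a morphism $\gamma:O\to G$. The automorphism $(\sigma,p)\mapsto(\sigma,\gamma(\sigma)^{-1}p)$ of $O\times X$ carries $Y\cap(O\times X)$ to $O\times S$, and so identifies $\mathcal N$ with $\cP\boxtimes\mathcal W$. Therefore $\Omega^j_\Sigma\otimes\mathcal N$ has no higher cohomology on $O\times X$, and
\begin{equation}\label{sections}
\Gamma(O\times X,\Omega^j_\Sigma\otimes\mathcal N)=\Gamma(O,\Omega^j_\Sigma\otimes\cP)\otimes W.
\end{equation}
By the chain rule, the action of $x\in\g$ and the differential become
\begin{equation}\label{gauge}
x\cdot s=(\operatorname{Ad}(\gamma^{-1})x)s,\qquad\nabla s=d_\cP s+(\gamma^{-1}d\gamma)\wedge s,
\end{equation}
where $d_\cP$ is the de Rham differential of $\cP$. These local descriptions are glued by the $B$-equivariant structure of $\mathcal W$: replacing $\gamma$ by $\gamma b$, with $b:O\to B$, replaces $s$ by $b^{-1}s$.

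The two-sided ideal $I$ is stable under $\operatorname{Ad}G$ and kills $W$. By \eqref{gauge} it kills the modules \eqref{sections}. Cover $\Sigma$ by finitely many sets $O$ as above. The resulting \v Cech--de Rham complex computes \eqref{hyper}, and $I$ kills all of its terms. Hence $IV=0$.
\smallskip

\noindent{\bf Claim 4.} $\Ann V\subseteq I$.
\smallskip

Let $\widehat W=\prod_\mu W_\mu$ be the product of the weight spaces of $W$. It is a $\g$-module, and the exponential series defines a compatible action of $N^-$ on it. For $w\in W$, each weight component of $gw$ is a polynomial function of $g\in N^-$.

Take a nonempty affine open set $O\subset\Sigma\cap(C\times X_0)$, with its lift $\gamma:O\to N^-$. By \eqref{gauge}, the assignment $s\mapsto\gamma s$ is a morphism of complexes of $\g$-modules
$$\Gamma(O\times X,\Omega^\bullet_\Sigma\otimes\mathcal N)\longrightarrow\prod_\mu\Gamma(O,\Omega^\bullet_\Sigma\otimes\cP)\otimes W_\mu,$$
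where the target has differential $d_\cP$ and the ordinary action of $\g$. Restricting \eqref{hyper} to $O\times X$ and applying this morphism, we obtain a $\g$-homomorphism
$$\Psi:V\to H^c(O,\chi)\otimes\widehat W.$$
Here $H^c(O,\chi)$, the cohomology in degree $c$ with coefficients in the pullback of $\chi$, is finite dimensional.

We show that $\Psi\ne0$. Lemma \ref{cover}(c) provides a nonzero holomorphic $c$-form $\omega$ on $\Sigma$, with values in $\cP$, that vanishes on the pullback of $D$, multiplicities included. By the choice of $D$, the element $\omega\otimes v$ of \eqref{sections} extends to a global section of $\Omega^c_\Sigma\otimes\mathcal N$. As it has top degree, it defines an element of $V$. The highest weight component of its image under $\Psi$ is $[\omega|_O]\otimes v$. On a connected finite \'etale cover of $\Sigma$ that trivializes $\chi$, the form $\omega$ becomes an ordinary nonzero holomorphic form. So $[\omega|_O]\ne0$ by (F5).

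It follows that $J=\Ann V$ kills a nonzero element of $\widehat W$. Being a two-sided ideal, $J$ is spanned by weight vectors, so it kills every weight component of that element. Thus $\{w\in W\mid Jw=0\}$ is a nonzero submodule of the simple module $W$, and $J\subseteq I$. This proves the claim.
\smallskip

The last assertion of the theorem follows from \eqref{embed}.
\end{proof}

Theorems \ref{positive} and \ref{negative} together determine exactly what the annihilator of $V$ says about the zpd property.

\begin{theorem}\label{primitive}
Let $I$ be a primitive ideal of $U$ such that $\g/(\g\cap I)\not\cong\slt$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\g\ltimes V$ is zpd for every simple module $V$ with $\Ann V=I$;
\item[(b)] the central character of $I$ is nontrivial, or $I=\g U$.
\end{enumerate}
Only finitely many such $I$ fail {\rm(b)}. Each of them is the annihilator both of a simple module for which $\g\ltimes V$ is zpd and of one for which it is not.
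\end{theorem}

\begin{proof}
Theorem \ref{positive} shows that (b) implies (a), and Theorem \ref{negative} gives the converse. By Duflo's theorem, an ideal failing (b) is the annihilator of one of the finitely many simple highest weight modules with trivial central character. For that module the semidirect product is zpd by Theorem \ref{positive}(b).
\end{proof}

\begin{remark}
For an individual simple module with one of these finitely many annihilators, Theorem \ref{criterion} is a necessary and sufficient condition, but we do not have an explicit list of the modules that satisfy it. In particular, we have not determined whether it holds for all simple Harish-Chandra modules of symmetric pairs.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} Sh. Ayupov, K. Kudaybergenov, Local derivations on finite-dimensional Lie algebras, \emph{Linear Algebra Appl.} 493 (2016), 381--398.

\bibitem{BB} A. Beilinson, J. Bernstein, Localisation de $\g$-modules, \emph{C. R. Acad. Sci. Paris} 292 (1981), 15--18.

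\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers, \emph{Ast\'erisque} 100 (1982).

\bibitem{BGS} M. Bre\v sar, M. Gra\v si\v c, J. S\'anchez Ortega, Zero product determined matrix algebras, \emph{Linear Algebra Appl.} 430 (2009), 1486--1498.

\bibitem{BGLLZ} M. Bre\v sar, X. Guo, G. Liu, R. L\"u, K. Zhao, Zero product determined Lie algebras, arXiv:1610.07178.

\bibitem{BZ} M. Bre\v sar, K. Zhao, Biderivations and commuting linear maps on Lie algebras, \emph{J. Lie Theory} 28 (2018), 885--900.

\bibitem{CLX} Y. Chen, Y. Luo, J. Xu, Module-valued 2-local derivations on reductive Lie algebras, arXiv:2608.20681.

\bibitem{De} P. Deligne, Th\'eorie de Hodge II, \emph{Publ. Math. IH\'ES} 40 (1971), 5--57.

\bibitem{Du} M. Duflo, Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple, \emph{Ann. of Math.} 105 (1977), 107--120.

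\bibitem{Fe} S. L. Fernando, Lie algebra modules with finite dimensional weight spaces I, \emph{Trans. Amer. Math. Soc.} 322 (1990), 757--781.

\bibitem{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, \emph{$D$-Modules, Perverse Sheaves, and Representation Theory}, Birkh\"auser, 2008.

\bibitem{HX} W. Hu, Z. Xiao, Zero action determined modules for associative algebras, arXiv:1707.09290.

\bibitem{LL} G. F. Leger, E. M. Luks, Generalized derivations of Lie algebras, \emph{J. Algebra} 228 (2000), 165--203.

\bibitem{MZ} A. Makhlouf, P. Zusmanovich, Hom-Lie structures on Kac--Moody algebras, \emph{J. Algebra} 515 (2018), 278--297.

\bibitem{Rai} P. K. Rai, Bogomolov multiplier of Lie algebras, arXiv:2301.01963.

\bibitem{WYC} D. Wang, X. Yu, Z. Chen, A class of zero product determined Lie algebras, \emph{J. Algebra} 331 (2011), 145--151.

\end{thebibliography}

\end{document}
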